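\documentclass[10pt,oneside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{titlesec}
\usepackage{enumerate}
\usepackage{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\fcat}{\mathfrak{Cat}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bD}{\mathbb{D}}
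\newcommand{\bN}{\mathbb{N}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}

\title{Postnikov Completion of $\infty$-Categories\\ without Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Gepner and Heine that the Postnikov complete
$(\infty,\infty)$-categories form a Gray-enriched localization of all
$(\infty,\infty)$-categories, and that this localization is the limit of the categories of
$(\infty,n)$-categories along the left adjoints of their embeddings. The proof uses no
factorization systems, no theory of connected functors and no oriented pullbacks. It rests
on one inductive criterion for a functor to be inverted by truncation.
\end{abstract}

\tableofcontents

\section{Introduction}

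\subsection{Two passages to the limit}
The embedding of $(\infty,n)$-categories into $(\infty,n+1)$-categories has two adjoints.
The right adjoint forgets the noninvertible cells of top dimension, and the left adjoint
$\tau_n$ inverts them. The limit along the right adjoints is the usual category
$\infty\Cat$ of $(\infty,\infty)$-categories. The limit along the left adjoints is a second
candidate, and one would like to know how the two are related.

The answer is expressed by Postnikov towers. Every $X\in\infty\Cat$ has a reflection
$\tau_{\leq n}X$ into $(n,n+1)$-categories, and $X$ is called \emph{Postnikov complete} if
$X\to\lim_n\tau_{\leq n}X$ is an equivalence. Gepner and Heine \cite{GH} show that the
Postnikov complete objects form a localization of $\infty\Cat$, that this localization is
the second limit, and that it respects the orientation of $\infty\Cat$, meaning its
enrichment in itself under the Gray tensor product.

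\subsection{Truncation by induction}
The functor $X\to\tau_{\leq n}X$ is essentially surjective and acts on morphism
$\infty$-categories by $\tau_{\leq n-1}$. So $\tau_{\leq n}$ inverts every essentially
surjective functor whose effect on morphisms is inverted by $\tau_{\leq n-1}$. Since
$\tau_{\leq -2}$ inverts everything, this criterion can be applied inductively with no base
case to check.

We apply it to two kinds of functors. The first are the projections from the limit of a
Postnikov tower, and this gives the localization. The second are the functors which are
equivalences on cells of dimension at most $n+1$. This gives the orientation, because
tensoring chain complexes cannot lower degrees. The comparison with the limit along the
$\tau_n$ then follows from a Whitehead theorem and an exchange of limits.

\subsection{Main results}
Let $\infty\fcat$ be the oriented category of univalent $(\infty,\infty)$-categories and
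$\tau_{\leq n}\infty\fcat$ its full oriented subcategory of $(n,n+1)$-categories. We prove
the following, which is \cite[Theorem 1.10.4]{GH} together with its more detailed form in
\cite[\S3.7]{GH}.

\begin{theorem}[Theorems \ref{local}, \ref{compare} and \ref{oriented}]\label{main}
The truncation functors are oriented left adjoints and assemble to an oriented functor
\[
\tau_{\leq\infty}:\infty\fcat\to\lim_{n\geq0}\tau_{\leq n}\infty\fcat .
\]
\begin{enumerate}[\normalfont(1)]
\item The functor $\tau_{\leq\infty}$ has a fully faithful oriented right adjoint $R$,
which takes a tower to its limit.
\item The essential image of $R$ consists of the Postnikov complete objects. The local
equivalences are the functors inverted by $\tau_{\leq n}$ for all $n\geq 0$. For every $X$
the unit $X\to\lim_n\tau_{\leq n}X$ is such a functor.\footnote{This is how the first
sentence of \cite[Theorem 1.10.4]{GH} should be read. The unit itself need not be
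invertible, as the cobordism example of \cite[\S3.3]{GH} shows.}
\item The underlying category of $\lim_n\tau_{\leq n}\infty\fcat$ is canonically equivalent,
under $\infty\Cat$, to the limit of
\[
\cdots\xrightarrow{\tau_2}2\Cat\xrightarrow{\tau_1}1\Cat\xrightarrow{\tau_0}0\Cat .
\]
\end{enumerate}
\end{theorem}

\subsection{Relation to other work}
We know of two earlier proofs. Gepner and Heine \cite{GH} develop enriched factorization
systems, construct the one formed by the $n$-connected and $n$-truncated functors, and
prove limit and cancellation laws for connected functors. They obtain the orientation from
the density of the Gray cubes and a formula for morphisms in oriented pullbacks. Ozornova,
Rovelli and Walde \cite{ORW} simultaneously proved the unenriched localization theorem for
the tower of the $\tau_n$. They axiomatize the behaviour of $n$-surjective functors under
cores, localizations, countable composition and cancellation, and verify the axioms using a
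connectivity estimate for geometric realizations. They also describe the inverted functors
as the weakly $\infty$-surjective ones, a description which is not part of
Theorem~\ref{main} and which we do not discuss. Our proof needs none of these tools, and it
uses nothing about $\tau_n$ beyond its existence.

Several of our steps come from earlier work. The description of truncation in
Lemma~\ref{recursion} is standard, see \cite{LMRSW} and \cite{GH}. Passing to the tower of
morphism objects, as in Proposition~\ref{tower}, is the last step of the argument in
\cite{GH}, where the induction starts from a separate analysis of posets. Our observation
is that starting at $-2$ makes the preceding theory unnecessary. Lemma~\ref{reflect} and the
exchange of limits in Theorem~\ref{compare} also appear in \cite{GH}, and we include their
proofs. The convergence of Postnikov towers of $(\infty,n)$-categories, on which the
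exchange depends, is obtained here as a consequence of the localization.

Compatibility of the Gray tensor product with truncation conditions was studied by Campion
\cite{Campion}, and with $n$-surjective functors by Loubaton \cite[\S1.4]{Loubaton2}, who
also reduces to disks. We do not use these results. From \cite{Campion} we take only the
construction of the Gray tensor product as an extension of the tensor product of Steiner
complexes. The other inputs are the basic properties of $\infty\Cat$ and two general facts
about enrichment. All are stated in \S\ref{prelim} and \S\ref{gray}.

\subsection{Notation and terminology}
We follow the conventions of \cite{GH}. A category is an $(\infty,1)$-category, an
$n$-category is an $(\infty,n)$-category, and an $\infty$-category is an
$(\infty,\infty)$-category. All of these are univalent, and we omit this from the notation.
We write $\Map$ for mapping spaces, $\iota_0X$ for the space of objects of an
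$\infty$-category $X$, and $\Mor_X(a,b)$ for its morphism $\infty$-categories. A functor
$f:X\to Y$ induces functors
\[
f_{a,b}:\Mor_X(a,b)\to\Mor_Y(fa,fb),
\]
and is fully faithful if these are equivalences. An object $Y$ is local with respect to a
morphism $u$ if $\Map(u,Y)$ is an equivalence. A reflection is a left adjoint to a full
embedding, or a component of its unit.

\section{Truncations of $\infty$-categories}

\subsection{$\infty$-categories}\label{prelim}
We use the following standard properties of $\infty\Cat$, for which we refer to
\cite{GepnerHaugseng}, \cite{Goldthorpe} and \cite{Loubaton1}.
\begin{enumerate}[\normalfont(1)]
\item The category $\infty\Cat$ is presentable and cartesian closed, and is equivalent to
the category of univalent categories enriched in $(\infty\Cat,\times)$. In particular a
functor which is essentially surjective and fully faithful is an equivalence.
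\item The functors $\iota_0$ and $\Mor$ preserve limits. The left adjoint of $\Mor$ is the
bipointed suspension $S$. Thus the fiber of $\Map(SA,X)\to\iota_0X\times\iota_0X$ over
$(a,b)$ is $\Map(A,\Mor_X(a,b))$.
\item The disks $\bD^j=S^j(*)$ generate $\infty\Cat$ under colimits, and so detect
equivalences. We put $\partial\bD^j=S^j(\emptyset)$.
\item The full subcategory $n\Cat\subset\infty\Cat$ has a reflection $\tau_n$. The
$0$-categories are the spaces, and the $(n+1)$-categories are the $\infty$-categories whose
morphism $\infty$-categories are $n$-categories.
\end{enumerate}

The next result combines change of enrichment with completion
\cite[Theorem 5.6.6 and \S5.7]{GepnerHaugseng}:

\begin{proposition}\label{change}
Let $\mV$ be a presentable cartesian closed category and $L:\mV\to\mW$ an accessible
reflection which preserves finite products. The univalent $\mV$-enriched categories with
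morphism objects in $\mW$ are reflective among all univalent $\mV$-enriched categories.
The unit is essentially surjective and induces the reflection $L$ on morphism objects.
\end{proposition}

Explicitly, one applies $L$ to the morphism objects and then passes to the univalent
completion, which is fully faithful and essentially surjective.

\subsection{A criterion for Postnikov equivalences}

\begin{definition}
An $\infty$-category is \emph{$(-2)$-truncated} if it is final. For $n\geq-1$ it is
\emph{$n$-truncated}, or an \emph{$(n,n+1)$-category}, if its morphism $\infty$-categories
are $(n-1)$-truncated. Let $\mT_n\subset\infty\Cat$ be the full subcategory of
$n$-truncated objects.
\end{definition}

By univalence $\mT_{-1}=\{\emptyset,*\}$. Induction gives $\mT_{n-1}\subset\mT_n$ and
$\mT_n\subset(n+1)\Cat$ for $n\geq-1$.

\begin{lemma}\label{generators}
Let $n\geq-2$. An $\infty$-category is $n$-truncated if and only if it is local with respect
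to the functors
\[
S^{n+2}(\emptyset\to\bD^j):\partial\bD^{n+2}\to\bD^{n+2+j},\qquad j\geq0.
\]
In particular there is an accessible reflection $\tau_{\leq n}:\infty\Cat\to\mT_n$.
\end{lemma}

\begin{proof}
For $n=-2$ this holds because disks detect equivalences. For the inductive step, compare
fibers over pairs of objects: $Y$ is local with respect to $S(u)$ if and only if every
$\Mor_Y(a,b)$ is local with respect to $u$.
\end{proof}

\begin{lemma}\label{recursion}
Let $n\geq-1$. The unit $X\to\tau_{\leq n}X$ is essentially surjective and exhibits
$\Mor_{\tau_{\leq n}X}(a,b)$ as $\tau_{\leq n-1}\Mor_X(a,b)$ for all $a,b\in X$.
\end{lemma}

\begin{proof}
By Proposition~\ref{change} the statement for $n$ holds if $\tau_{\leq n-1}$ preserves finite
products. This is clear for $\tau_{\leq-2}$. If it holds for $\tau_{\leq n-1}$, the statement
for $n$ shows that $\tau_{\leq n}(X\times Y)\to\tau_{\leq n}X\times\tau_{\leq n}Y$ is
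essentially surjective and fully faithful. As $*\in\mT_n$, it then holds for $\tau_{\leq n}$.
\end{proof}

\begin{definition}
A functor is a \emph{Postnikov $n$-equivalence} if $\tau_{\leq n}$ inverts it, and a
\emph{Postnikov equivalence} if this holds for every $n$.
\end{definition}

Every functor is a Postnikov $(-2)$-equivalence. The criterion announced in the introduction
is the following:

\begin{corollary}\label{criterion}
Let $n\geq-1$. If $f:X\to Y$ is essentially surjective and every $f_{a,b}$ is a Postnikov
$(n-1)$-equivalence, then $f$ is a Postnikov $n$-equivalence.
\end{corollary}

\begin{proof}
We use Lemma~\ref{recursion}. The composite $X\to Y\to\tau_{\leq n}Y$ is essentially
surjective, hence so is $\tau_{\leq n}f$. Every object of $\tau_{\leq n}X$ comes from $X$, and
$(\tau_{\leq n}f)_{a,b}\simeq\tau_{\leq n-1}(f_{a,b})$ for $a,b\in X$. So $\tau_{\leq n}f$ is
also fully faithful.
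\end{proof}

\section{Postnikov completion}

\subsection{Limits of Postnikov towers}

\begin{definition}
A \emph{Postnikov tower} is a diagram $Y_\bullet=(\cdots\to Y_0\to Y_{-1}\to Y_{-2})$ in
$\infty\Cat$ in which each $Y_{n+1}\to Y_n$ exhibits $Y_n$ as $\tau_{\leq n}Y_{n+1}$. Let
$\mP$ be the full subcategory of all towers in $\infty\Cat$ spanned by the Postnikov towers.
\end{definition}

The description of limits of categories by sections \cite[Corollary 3.3.3.2]{HTT} identifies
$\mP$ with the limit of the $\mT_n$ along the reflections. This limit is unchanged if we
omit the negative indices. The functor
\[
\tau_{\leq\infty}:\infty\Cat\to\mP,\qquad X\mapsto(\tau_{\leq n}X)_n
\]
has the right adjoint $R(Y_\bullet)=\lim_nY_n$. Indeed, the map from the constant tower on
$X$ to $\tau_{\leq\infty}X$ is termwise a reflection, so that
\[
\Map(\tau_{\leq\infty}X,Y_\bullet)\simeq\Map(\mathrm{const}\,X,Y_\bullet)
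\simeq\Map(X,\lim_nY_n).
\]
The $m$-th term of the counit is obtained by applying $\tau_{\leq m}$ to the projection
$\lim_nY_n\to Y_m$.

\begin{proposition}\label{tower}
For every $m\geq-2$ and every Postnikov tower $Y_\bullet$ the projection
$p:\lim_nY_n\to Y_m$ is a Postnikov $m$-equivalence.
\end{proposition}

\begin{proof}
We induct on $m$, for all towers at once. The case $m=-2$ is empty, so let $m\geq-1$. We
check the hypotheses of Corollary~\ref{criterion}.

By Lemma~\ref{recursion} the maps $\iota_0Y_{n+1}\to\iota_0Y_n$ for $n\geq m$ are surjective
on components. A point of the limit of a tower of spaces is a sequence of points together
with paths from the image of each point to its predecessor. So every point of $\iota_0Y_m$
lifts, one stage at a time, to $\lim_n\iota_0Y_n$. Thus $p$ is essentially surjective.

Let $a,b$ be objects of $\lim_nY_n$, with images $a_n,b_n\in Y_n$. By Lemma~\ref{recursion}
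the $\infty$-categories
\[
Y'_n=\Mor_{Y_{n+1}}(a_{n+1},b_{n+1}),\qquad n\geq-2,
\]
form a Postnikov tower. Since $\Mor$ preserves limits, $p_{a,b}$ is the projection
$\lim_nY'_n\to Y'_{m-1}$. It is a Postnikov $(m-1)$-equivalence by induction.
\end{proof}

\begin{theorem}\label{local}
The functor $R:\mP\to\infty\Cat$ is fully faithful. Its essential image consists of the
Postnikov complete $\infty$-categories. The local equivalences are the Postnikov
equivalences, and these include all units $X\to\lim_n\tau_{\leq n}X$.
\end{theorem}

\begin{proof}
Proposition~\ref{tower} says that the counit is invertible, so $R$ is fully faithful. For any
such adjunction the image of the right adjoint consists of the objects with invertible unit,
the local equivalences are the morphisms inverted by the left adjoint, and the units are
among them. Finally, equivalences in $\mP$ are detected termwise.
\end{proof}

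\subsection{Comparison with the dimension tower}
Next we restrict the adjunction to $n$-categories, where it becomes an equivalence.

\begin{lemma}\label{preserve}
Let $k\geq-2$. The functor $\tau_{\leq k}$ takes a space to its usual $k$-truncation, and it
takes $n$-categories to $n$-categories for every $n\geq0$.
\end{lemma}

\begin{proof}
Both claims are clear for $k=-2$, and we induct on $k$. Let $X\to X'$ be the usual
$k$-truncation of a space. It is surjective on components and induces the usual
$(k-1)$-truncation on path spaces. So $X'\in\mT_k$, and $X\to X'$ is a Postnikov
$k$-equivalence by Corollary~\ref{criterion}. This proves the first claim, and the second for
$n=0$. If $X$ is an $n$-category with $n\geq1$, the morphism $\infty$-categories
$\tau_{\leq k-1}\Mor_X(a,b)$ of $\tau_{\leq k}X$ are $(n-1)$-categories by induction.
\end{proof}

\begin{lemma}\label{reflect}
Two objects of an $n$-category $X$ which become equivalent in $\tau_{\leq n}X$ are equivalent.
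\end{lemma}

\begin{proof}
For $n=0$ we have $\tau_{\leq0}X=\pi_0X$ by Lemma~\ref{preserve}. Let $n\geq1$. By
Lemma~\ref{recursion}, mutually inverse equivalences between $a$ and $b$ in $\tau_{\leq n}X$
lift to morphisms $u:a\to b$ and $v:b\to a$ of $X$. Then $vu$ and $\id_a$ become equivalent in
$\tau_{\leq n-1}\Mor_X(a,a)$, so $vu\simeq\id_a$ by induction. Likewise $uv\simeq\id_b$.
\end{proof}

\begin{proposition}\label{whitehead}
A Postnikov equivalence $f:X\to Y$ between $n$-categories is an equivalence.
\end{proposition}

\begin{proof}
For $n=0$ this is Whitehead's theorem, by Lemma~\ref{preserve}. Let $n\geq1$. By
Lemma~\ref{recursion} each $f_{a,b}$ is a Postnikov equivalence of $(n-1)$-categories, so $f$
is fully faithful by induction. The composite
$X\to\tau_{\leq n}X\simeq\tau_{\leq n}Y$ is essentially surjective. So every $y\in Y$ becomes
equivalent in $\tau_{\leq n}Y$ to some $f(x)$, and $y\simeq f(x)$ by Lemma~\ref{reflect}.
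\end{proof}

\begin{theorem}\label{compare}
There is a canonical equivalence $\mP\simeq\lim_n n\Cat$ under $\infty\Cat$, where the limit
is taken along the reflections $\tau_n$.
\end{theorem}

\begin{proof}
For $n,k\in\bN\cup\{\infty\}$ let $\mC_{n,k}\subset\infty\Cat$ be the full subcategory of
$k$-truncated $n$-categories, where the index $\infty$ imposes no condition. By
Lemma~\ref{preserve} it is reflective, with reflection $\tau_{\leq k}\tau_n$. Passing to the
left adjoints of the embeddings between these subcategories gives a diagram on the opposite
of the poset $(\bN\cup\{\infty\})^2$. Taking limits over finite indices we obtain functors
\[
\lim_n n\Cat=\lim_n\mC_{n,\infty}\xrightarrow{\ \alpha\ }\lim_{n,k}\mC_{n,k}
\xleftarrow{\ \beta\ }\lim_k\mC_{\infty,k}=\mP
\]
under $\mC_{\infty,\infty}=\infty\Cat$. The functor $\beta$ is an equivalence because
$\mC_{n,k}=\mC_{\infty,k}$ for $n>k$.

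For $\alpha$, fix a finite $n$. By Lemma~\ref{preserve} the category $\lim_k\mC_{n,k}$ is the
full subcategory of $\mP$ spanned by the towers of $n$-categories. Since $n\Cat$ is closed
under limits, the adjunction $\tau_{\leq\infty}\dashv R$ restricts to an adjunction
\[
n\Cat\rightleftarrows\lim_k\mC_{n,k}.
\]
Its counit is invertible by Proposition~\ref{tower}, and its left adjoint is conservative by
Proposition~\ref{whitehead}. By the triangle identity its unit is invertible too. So
$\alpha$ is a limit of equivalences.
\end{proof}

\section{Orientations}

\subsection{The Gray tensor product}\label{gray}
We recall the part of Steiner's theory \cite{Steiner} that we need. An augmented directed
complex is a nonnegatively graded chain complex $K$ with an augmentation $e$ and a submonoid
of positive elements in each degree. It determines a strict $\infty$-category $\nu K$. The
$r$-cells of $\nu K$ are the families of positive elements $x_i^\pm\in K_i$, $0\leq i\leq r$,
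such that
\[
x_r^-=x_r^+,\qquad dx_i^\pm=x_{i-1}^+-x_{i-1}^-\quad(i\geq1),\qquad e(x_0^\pm)=1 .
\]
In particular they depend only on the part of $K$ in degrees at most $r$.

The strong Steiner complexes are those with a unital and strongly loop-free basis. They are
closed under the tensor product of chain complexes \cite[Example 3.10]{Steiner}, whose basis
consists of the tensors of basis elements. For such $K$ the strict $\infty$-category $\nu K$
is gaunt, so it is an object of $\infty\Cat$ and $\Map(\bD^r,\nu K)$ is its set of $r$-cells.
The disk $\bD^k$ comes from the strong Steiner complex $D^k$ with two basis elements in each
degree below $k$ and one in degree $k$. For $r\leq k$ the inclusion $\partial\bD^r\to\bD^k$
comes from the strong Steiner subcomplex $D^k_{<r}\subset D^k$ of elements of degree less
than $r$.

The Gray tensor product is constructed in \cite{Campion} by extending the tensor product of
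strong Steiner complexes, through Day convolution and reflection. By
\cite[Theorem A]{Campion} it is determined by its restriction to the Gray cubes, so it is the
one used in \cite{GH}. The construction provides the following:

\begin{theorem}[Campion]\label{construction}
The Gray tensor product $\boxtimes$ is a biclosed monoidal structure on $\infty\Cat$, and
$\nu K\boxtimes\nu L\simeq\nu(K\otimes L)$ naturally in strong Steiner complexes $K,L$.
\end{theorem}

\begin{notation}
The right adjoints of $A\boxtimes-$ and $-\boxtimes A$ are $\Fun^\lax(A,-)$ and
$\Fun^\oplax(A,-)$. An \emph{oriented category} is a univalent category right enriched in
$(\infty\Cat,\boxtimes)$. The closed structure makes $\infty\Cat$ an oriented category
$\infty\fcat$, whose tensors are Gray tensor products and whose cotensors are internal homs.
Let $\tau_{\leq n}\infty\fcat$ be its full oriented subcategory on $\mT_n$.
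\end{notation}

We also use the usual criterion for enriched adjoints, proved in this setting in
\cite[\S2]{Heine}:

\begin{proposition}\label{adjoints}
An enriched functor whose source has tensors admits an enriched right adjoint if and only if
it preserves tensors and its underlying functor has a right adjoint. The dual statement
holds for cotensors and left adjoints.
\end{proposition}

\subsection{Truncation is oriented}

\begin{lemma}\label{cells}
Let $n\geq-2$ and let $f:X\to Y$ be a functor such that $\Map(\bD^r,f)$ is an equivalence for
$0\leq r\leq n+1$. Then $f$ is a Postnikov $n$-equivalence.
\end{lemma}

\begin{proof}
The case $n=-2$ is empty, so let $n\geq-1$. The hypothesis for $r=0$ says that $\iota_0f$ is an
equivalence. Taking fibers of $\Map(\bD^{r+1},f)$ over pairs of objects, we see that every
$f_{a,b}$ satisfies the hypothesis for $n-1$. We conclude by induction and
Corollary~\ref{criterion}.
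\end{proof}

\begin{proposition}\label{ideal}
Let $n\geq-1$ and $Y\in\mT_n$. Then $\Fun^\lax(A,Y)$ and $\Fun^\oplax(A,Y)$ lie in $\mT_n$ for
every $\infty$-category $A$.
\end{proposition}

\begin{proof}
Both constructions take colimits in $A$ to limits, and $\mT_n$ is closed under limits. So we
may assume that $A=\bD^i$. By Lemma~\ref{generators} and adjunction, we must show that $Y$ is
local with respect to $\bD^i\boxtimes u$ and $u\boxtimes\bD^i$, where $u$ is the inclusion
$\partial\bD^{n+2}\to\bD^k$ for some $k\geq n+2$.

By Theorem~\ref{construction} the functor $\bD^i\boxtimes u$ is the image under $\nu$ of
\[
D^i\otimes D^k_{<n+2}\subset D^i\otimes D^k .
\]
Every basis element of the larger complex which is missing from the smaller one has degree
at least $n+2$. Hence $\bD^i\boxtimes u$ is bijective on $r$-cells for $r\leq n+1$. By
Lemma~\ref{cells} it is a Postnikov $n$-equivalence, so $Y$ is local with respect to it. The
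same argument applies to $u\boxtimes\bD^i$.
\end{proof}

\begin{remark}
In \cite{GH} an object of an oriented category is called $n$-truncated if all morphism
objects into it are $n$-truncated. By Proposition~\ref{ideal}, and by taking the source to be
$*$ for the converse, the $n$-truncated objects of $\infty\fcat$ in this sense are those of
$\mT_n$.
\end{remark}

\begin{theorem}\label{oriented}
For $n\geq0$ the embedding $\tau_{\leq n}\infty\fcat\subset\infty\fcat$ has an oriented left
adjoint. The resulting oriented functor
$\tau_{\leq\infty}:\infty\fcat\to\lim_n\tau_{\leq n}\infty\fcat$ has a fully faithful oriented
right adjoint, and the underlying adjunction is that of Theorem~\ref{local}.
\end{theorem}

\begin{proof}
By Proposition~\ref{ideal} the subcategory $\tau_{\leq n}\infty\fcat$ is closed under
cotensors. By Proposition~\ref{adjoints} its embedding has an oriented left adjoint lifting
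$\tau_{\leq n}$. This restricts to an oriented left adjoint of the embedding into
$\tau_{\leq n+1}\infty\fcat$. Since left adjoints compose, we obtain a tower of oriented
categories under $\infty\fcat$.

Limits of enriched categories are computed on spaces of objects and on morphism objects. So
the underlying category of $\lim_n\tau_{\leq n}\infty\fcat$ is $\mP$. As internal homs preserve
limits, it also follows that the universal property of a tensor in
$\lim_n\tau_{\leq n}\infty\fcat$ holds whenever it holds termwise. Each $\tau_{\leq n}$ is an
oriented left adjoint and so preserves tensors. Therefore $\tau_{\leq\infty}$ preserves
tensors, and Proposition~\ref{adjoints} lifts $R$ to an oriented right adjoint.

The counit is invertible by Proposition~\ref{tower}. Thus the oriented morphism objects satisfy
\[
\Mor(RY_\bullet,RZ_\bullet)\simeq\Mor(\tau_{\leq\infty}RY_\bullet,Z_\bullet)
\simeq\Mor(Y_\bullet,Z_\bullet),
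\]
which says that $R$ is fully faithful as an oriented functor.
\end{proof}

Theorems \ref{oriented}, \ref{local} and \ref{compare} are parts (1), (2) and (3) of
Theorem~\ref{main}, respectively.

\end{document}
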